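\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\title{Power Concavity of Ground States for the Dirichlet Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study ground states of $\lambda\phi-\Delta\phi=\phi^p$, $\lambda\ge0$, with Dirichlet conditions on an arbitrary bounded convex domain $\Omega\subset\R^d$. For every subcritical integer $p$, we prove that $\phi^{-(p-1)/2}$ is strictly convex. In particular, every ground state of the cubic nonlinear Schr\"odinger equation on a convex domain in $\R^3$ has convex superlevel sets and a single critical point. The proof rests on a sharp estimate for one step of Petviashvili's iteration, in terms of the cheapest way of writing a function as a sum of power concave pieces.
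\end{abstract}

\section{Introduction}

Standing waves $e^{i\lambda t}\phi(x)$ of the focusing nonlinear Schr\"odinger equation on a domain $\Omega\subset\R^d$ solve
\begin{equation}\label{e:bound}
\calL\phi=|\phi|^{p-1}\phi,\qquad \phi|_{\partial\Omega}=0,\qquad \calL\equiv\lambda-\Delta .
\end{equation}
This is also the problem obtained when a soliton on $\R^d$ is computed on a truncated domain. On a convex domain, one expects the solution of least energy to be a single bump with convex level sets. Without symmetry, this has been difficult to prove in more than two dimensions.

\subsection{Ground States and Power Concavity}

Throughout, $\norm{\cdot}$ is the norm of $L^{p+1}(\Omega)$. We set
\[
Q(u)=\int_\Omega|\nabla u|^2+\lambda u^2,\qquad S=\inf_{u\neq0}\frac{Q(u)}{\norm{u}^2},
\]
with $Q(u)=\infty$ when $u\notin H^1_0(\Omega)$. A \emph{ground state} is a positive solution of \eqref{e:bound} that attains $S$. Up to sign, these are the nontrivial solutions of least energy, and they satisfy
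\begin{equation}\label{e:gsnorm}
\norm{\phi}^{p-1}=S .
\end{equation}
We call $m\ge0$ \emph{power concave} if $m^{-(p-1)/2}$ is a convex function from $\Omega$ to $(0,\infty]$. Such a function has convex superlevel sets.

Lions \cite{Lions} asked whether positive solutions of semilinear equations on convex domains have convex superlevel sets. For general nonlinearities they need not \cite{HNS}, even when they are stable \cite{Zhang}. For \eqref{e:bound}, the existence of \emph{some} power concave solution was shown by Lee and V\'azquez \cite{LV} for $\lambda=0$, and by Gallo, Mosconi and Squassina \cite{GMS} for $\lambda>0$. Those constructions do not identify the solution as a ground state.

The identification is known for $d=2$ and $\lambda=0$. It is due to Lin \cite{Lin}; see also \cite{BF}. In that case, it was recently shown that there are no other positive solutions \cite{BCDT,CLPZZ}. These proofs use the topology of the plane and the scale invariance of the equation.

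\subsection{Petviashvili's Method \& Fast Diffusion}

For $u_0\ge0$, Petviashvili's iteration is
\begin{equation}\label{e:iter}
u_{n+1}=\Big(\frac{Q(u_n)}{\norm{u_n}^{p+1}}\Big)^{\gamma}\calL^{-1}(u_n^p),\qquad 1<\gamma<\frac{p+1}{p-1}.
\end{equation}
Its local theory on the line is in \cite{PS}. Olson, Shukla, Simpson and Spirn \cite{OSSS} treated \eqref{e:bound} on convex domains, with $\lambda=1$. They proved local convergence under a spectral assumption, and global subsequential convergence for $\gamma=p/(p-1)$. They asked whether the ground state satisfies their assumption, and why the iteration appears to select it.

The iteration does not preserve power concavity; see Section \ref{s:examples}. The fast diffusion flow
\begin{equation}\label{e:fde}
\partial_t(m^p)+\calL m=0
\end{equation}
does preserve it, as shown in \cite{LV} for $\lambda=0$. The two are linked by the identity $\calL^{-1}(m(0)^p)=\int_0^\infty m(t)\,dt$. Thus one step of \eqref{e:iter} turns a power concave function into a \emph{sum} of power concave functions. We will control the size of such sums.

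\subsection{Main Results \& Relations to Other Work}

We make two assumptions.

\begin{assumption}\label{a:domain}
$\Omega\subset\R^d$, $d\ge2$, is bounded, open and convex, and $\lambda\ge0$.
\end{assumption}

\begin{assumption}\label{a:p}
$p\ge2$ is an integer, and $(d-2)p<d+2$.
\end{assumption}

Thus $p$ is any integer $\ge2$ for $d=2$, $p\in\{2,3,4\}$ for $d=3$, and $p=2$ for $d=4,5$. No smoothness or symmetry of $\Omega$ is required.

\begin{theorem}[Power Concavity of Ground States]\label{t:main}
Under Assumptions \ref{a:domain} and \ref{a:p}, every ground state $\phi$ of \eqref{e:bound} is power concave. Moreover, $\phi^{-(p-1)/2}$ is strictly convex. Hence $\phi$ has strictly convex superlevel sets and exactly one critical point.
\end{theorem}

Let $\calC$ be the cone of power concave functions in $L^{p+1}(\Omega)$. For $u\in L^{p+1}(\Omega)$, define
\begin{equation}\label{e:N}
N(u)=\lim_{\epsilon\downarrow0}\ \inf\Big\{\sum_{i=1}^k\norm{m_i}:\ k\ge1,\ m_i\in\calC,\ \Big\Vert u-\sum_{i=1}^k m_i\Big\Vert<\epsilon\Big\}.
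\end{equation}
Then $N(u)\ge\norm{u}$, with equality on $\calC$. The ratio $N(u)/\norm{u}$ measures how far $u$ is from being power concave. Our second result drives the proof of the first.

\begin{theorem}[One Step Estimate]\label{t:step}
Under Assumptions \ref{a:domain} and \ref{a:p}, if $u\ge0$ and $N(u)<\infty$, then
\[
N\big(\calL^{-1}(u^p)\big)\le S^{-1}\norm{u}^{p-1}N(u).
\]
Consequently, if $0<N(u_0)<\infty$, the iterates \eqref{e:iter} satisfy
\[
\frac{N(u_{n+1})}{\norm{u_{n+1}}}\le\Theta_n\,\frac{N(u_n)}{\norm{u_n}},\qquad
\Theta_n=\frac{\norm{u_n}^p}{S\norm{\calL^{-1}(u_n^p)}}.
\]
\end{theorem}

The important feature is that $N(u)$ appears to the first power, and not the $p$-th. By \eqref{e:gsnorm}, the estimate is an equality at a ground state. Theorem \ref{t:main} follows by examining that equality.

\begin{corollary}\label{c:cone}
The infimum $S$ is attained in $\calC$. The ground states are exactly the nontrivial power concave solutions of least energy. In particular, a positive limit of \eqref{e:iter} that is not power concave is not a ground state.
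\end{corollary}

We know of no published result that gives Theorem \ref{t:main} for general convex domains when $d\ge3$. We do not prove that the ground state is unique, and we do not treat non-integer $p$. The questions of \cite{OSSS} are therefore reduced in part, but not settled; see Section \ref{s:disc}.

Several ingredients are borrowed. The use of fast diffusion is from \cite{LV}. We reprove its concavity property, in the form we need, by the two point method of Korevaar \cite{Korevaar} and Kennington \cite{Kennington}. The decay of $\norm{m(t)}$ through the Sobolev inequality goes back to \cite{BH}. Lemma \ref{l:feynman} is the classical Feynman parametrization, or Dirichlet average \cite{Carlson}. The scheme of playing independent copies against a sharp norm inequality was suggested by the theory of reconstruction on trees \cite{AG,EKPS}. We believe the functional $N$, and its use here, to be new.

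\subsection{Outline}

Section \ref{s:prelim} collects properties of $\calC$ and $N$, and shows that $N$ is finite on positive solutions. Section \ref{s:linear} estimates the linear half of the iteration. Section \ref{s:nonlinear} estimates the nonlinear half and proves the main results. Two examples are given in Section \ref{s:examples}, and open problems in Section \ref{s:disc}.

\section{Preliminary Results}\label{s:prelim}

Assumptions \ref{a:domain} and \ref{a:p} are in force from now on. We put
\[
a=\frac{2}{p-1},\qquad\text{so that}\qquad pa=a+2 .
\]
Members of $\calC$ are written $m=V^{-a}$, with $V:\Omega\to(0,\infty]$ convex. The embedding $H^1_0\subset L^{p+1}$ is compact. Hence $Q$ is lower semicontinuous on $L^{p+1}$, with compact sublevel sets, and $\calL^{-1}:L^{(p+1)/p}\to L^{p+1}$ is bounded.

\begin{lemma}\label{l:reg}
Let $\phi\in H^1_0(\Omega)$ be a positive solution of \eqref{e:bound}. Then $\phi$ is real analytic in $\Omega$ and tends to zero at $\partial\Omega$. Extended by zero, $\phi^p$ belongs to $C^{1,1}(\R^d)$.
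\end{lemma}

\begin{proof}
Boundedness and interior analyticity are standard for subcritical $p$. Let $K=\sup\phi^p$, $\ell=\operatorname{diam}\Omega$ and $r(x)=\operatorname{dist}(x,\partial\Omega)$. If $t(x)$ is the distance to a supporting hyperplane of $\Omega$, the maximum principle gives $\phi\le K(\ell t-t^2/2)$. Hence $\phi\le K\ell r$.

The interior gradient and Schauder estimates \cite{GT} on $B(x,r(x)/2)$ now give $|\nabla\phi|\le C$ and $|D^2\phi|\le C/r$. As $p\ge2$, it follows that $\nabla(\phi^p)$ tends to zero at $\partial\Omega$ and that $D^2(\phi^p)$ is bounded in $\Omega$.
\end{proof}

\subsection{Properties of the Cone}

\begin{lemma}\label{l:cone}\quad
\begin{enumerate}
\item Every log-concave function in $L^{p+1}(\Omega)$ belongs to $\calC$.
\item $\calC\cap C_c^\infty(\Omega)$ is dense in $\calC$ for the $L^{p+1}$ norm.
\item A positive continuous function in the $L^{p+1}$ closure of $\calC$ belongs to $\calC$.
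\end{enumerate}
\end{lemma}

\begin{proof}
The first claim holds because the exponential of a convex function is convex.

For the second, let $m=V^{-a}\neq0$. The set $\{m>0\}$ is convex, and $V$ is continuous in its interior. Choose a compact polytope $P=\bigcap_j\{\ell_j\ge0\}$ in this interior, with $\ell_j$ affine, such that $\norm{m-m1_P}$ is small. Let $\tilde V$ be a mollification of $V$, uniformly close to $V$ on $P$, and let $b=\sum_je^{1/\ell_j}$. Both are smooth and convex in the interior of $P$. Extend $(\tilde V+\epsilon b)^{-a}$ by zero outside the interior of $P$. Each of its derivatives is $O(b^{-a}(\log b)^k)$ for some $k$, so it lies in $\calC\cap C_c^\infty(\Omega)$. It tends to $\tilde V^{-a}1_P$ as $\epsilon\to0$.

For the third, pass to a subsequence converging almost everywhere. The limit $V$ satisfies $2V(\frac{x+x'}2)\le V(x)+V(x')$ for almost every pair $(x,x')$. By continuity, it is convex.
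\end{proof}

We need a weighted version of $N$. Let $J(m)=Q(m)/\norm{m}$, with $J(0)=0$. Define $N_Q$ as in \eqref{e:N}, with $\sum_i\norm{m_i}$ replaced by $\sum_iJ(m_i)$. Since $J(m)\ge S\norm{m}$,
\begin{equation}\label{e:NQN}
N_Q\ge S\,N .
\end{equation}
By construction, $N$ and $N_Q$ are positively homogeneous, subadditive and lower semicontinuous on $L^{p+1}$. Each is therefore a supremum of continuous linear functionals. For Bochner integrals, this gives
\begin{equation}\label{e:jensen}
N\Big(\int u_\omega\,d\nu\Big)\le\int N(u_\omega)\,d\nu,\qquad
N_Q\Big(\int u_\omega\,d\nu\Big)\le\int N_Q(u_\omega)\,d\nu .
\end{equation}

\subsection{Decomposition of Positive Solutions}

\begin{proposition}\label{p:finite}
If $\phi$ is a positive solution of \eqref{e:bound}, then $N(\phi)<\infty$.
\end{proposition}

\begin{proof}
{\bf Step 1.} We split $\rho=\phi^p$ into log-concave pieces. Fix a cube $I_0\supset\Omega$. For a half-open dyadic subcube $I$, of diameter $h_I$, let $T_I$ be the first order Taylor polynomial of $\rho$ at its center. By Lemma \ref{l:reg}, there is a constant $K$ such that $|\rho-T_I|\le Kh_I^2$ on $I$. The affine function $\ell_I=T_I-2Kh_I^2$ then satisfies
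\[
Kh_I^2\le\rho-\ell_I\le3Kh_I^2\quad\text{on }I .
\]
If $I$ is a child of $\hat I$, it follows that $0\le\ell_I-\ell_{\hat I}\le12Kh_I^2$ on $I$. Set $b_{I_0}=\ell_{I_0}^+1_{I_0}$ and, for the other cubes,
\[
b_I=(\ell_I^+-\ell_{\hat I}^+)1_I=\big(\min\{\ell_I,\ \ell_I-\ell_{\hat I}\}\big)^+1_I .
\]
Each $b_I$ is the positive part of a concave function on a convex set, so it is log-concave. The sum telescopes to $\sum_Ib_I=\rho$, and $0\le b_I\le Ch_I^2$.

\noindent{\bf Step 2.} Let $P_t$ be the Dirichlet heat semigroup of $\Omega$. Since $\Omega$ is convex, $P_t$ maps log-concave functions to log-concave functions \cite{BL}. Thus $P_tb_I\in\calC$, and
\[
\phi=\calL^{-1}\rho=\sum_I\int_0^\infty e^{-\lambda t}P_tb_I\,dt .
\]
Let $\sigma=dp/(p+1)$. Assumption \ref{a:p} gives $\sigma<4$, so we may fix $\sigma'\in(\max\{2,\sigma\},4)$. We have $\norm{P_tb_I}\le\norm{b_I}$ and $\norm{P_tb_I}\le Ct^{-\sigma/2}\norm{b_I}_{L^1}$. Hence
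\[
\norm{P_tb_I}\le Ch_I^{2+d}\max\{h_I,\sqrt t\}^{-\sigma}\quad\text{for }t\le1 .
\]
For $t\ge1$, $\norm{P_tb_I}\le Ch_I^{2+d}e^{-ct}$, because $\Omega$ is bounded. Therefore $\int_0^\infty\norm{P_tb_I}\,dt\le Ch_I^{4+d-\sigma'}$. There are $2^{kd}$ cubes in generation $k$, so \eqref{e:jensen} yields
\[
N(\phi)\le C\sum_{k\ge0}2^{-k(4-\sigma')}<\infty. \qedhere
\]
\end{proof}

\section{The Linear Step}\label{s:linear}

\begin{proposition}\label{p:linear}
For every $m_0\in\calC$,
\[
N_Q\big(\calL^{-1}(m_0^p)\big)\le\norm{m_0}^p .
\]
\end{proposition}

By Lemma \ref{l:cone} and lower semicontinuity, it suffices to treat $m_0\in\calC\cap C_c^\infty(\Omega)$. Let $D$ be a smooth convex domain with $\operatorname{supp}m_0\subset D$ and $\overline D\subset\Omega$. Write $\calL_D^{-1}$ for the Dirichlet inverse on $D$, extended by zero. As $D$ increases to $\Omega$, $\calL_D^{-1}(m_0^p)\to\calL^{-1}(m_0^p)$ in $H^1_0(\Omega)$. So it suffices to prove the estimate for $\calL_D^{-1}$.

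\subsection{Construction of the Flow}

Let $g$ solve $\calL g=0$ in $D$, with $g=1$ on $\partial D$. It is smooth, and $0<g\le1$ on $\overline D$. For $\delta>0$, let $m_\delta$ solve \eqref{e:fde} in $D\times(0,\infty)$, with
\[
m_\delta=\delta\ \text{ on }\partial D,\qquad m_\delta(\cdot,0)=m_0+\delta g .
\]
The maximum principle gives the a priori bounds $\delta g\le m_\delta\le\max m_0+\delta$. In this range the equation is uniformly parabolic, and the data are smooth and compatible. There is therefore a global solution, classical up to the boundary \cite[Chapter V, Theorem 6.1]{LSU}. By comparison, $m_\delta$ increases with $\delta$. We define
\[
m(x,t)=\lim_{\delta\downarrow0}m_\delta(x,t),
\]
extended by zero outside $D$.

\begin{lemma}\label{l:concave}
$m(\cdot,t)\in\calC$ for every $t\ge0$.
\end{lemma}

\begin{proof}
{\bf Step 1.} Since $pa=a+2$, the function $V_\delta=m_\delta^{-1/a}$ solves
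\begin{equation}\label{e:V}
(a+2)\partial_tV=\calF(V),\qquad\calF(V)=aV^2\Delta V-a(a+1)V|\nabla V|^2+\lambda V^3 .
\end{equation}
Fix $T,\epsilon,\eta>0$, and set
\[
W(x,t)=e^{-\eta t}V_\epsilon(x,\tau(t)),\qquad\tau(t)=\int_0^te^{-2\eta s}\,ds .
\]
As $\calF$ is homogeneous of degree three,
\begin{equation}\label{e:W}
(a+2)\partial_tW=\calF(W)-(a+2)\eta W .
\end{equation}
We have $V_{\epsilon/2}>W$ at $t=0$ and on $\partial D$. By \eqref{e:V} and \eqref{e:W}, there can be no first interior contact. Hence there is $\kappa>0$ such that
\begin{equation}\label{e:gap}
V_\delta\ge W+\kappa\quad\text{on }\overline D\times[0,T],\quad\text{for all }\delta\le\epsilon/2 .
\end{equation}
For $x_1,x_2\in\overline D$ and $\theta\in[0,1]$, write $x_\theta=\theta x_1+(1-\theta)x_2$, and let
\[
\Phi_\delta=\theta V_\delta(x_1,t)+(1-\theta)V_\delta(x_2,t)-W(x_\theta,t).
\]
We claim that $\Phi_\delta>0$ for all $t\le T$, once $\delta$ is small.

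\noindent{\bf Step 2.} Consider first $t=0$, and let $V_0=m_0^{-1/a}$. As $\delta\downarrow0$, $\Phi_\delta$ increases to a limit. By convexity of $V_0$, this limit is at least $V_0(x_\theta)-W(x_\theta,0)>0$. The compact sets $\{\Phi_\delta\le0,\ t=0\}$ thus decrease to the empty set, so they are empty for small $\delta$.

If $\theta\in\{0,1\}$, then $\Phi_\delta\ge\kappa$, by \eqref{e:gap}.

Next, suppose $x_1\in\partial D$, so that $V_\delta(x_1,t)=\delta^{-1/a}$. Choose $\theta_0>0$ such that $|W(x,t)-W(x',t)|<\kappa$ whenever $|x-x'|\le\theta_0\operatorname{diam}D$ and $t\le T$. Take $\delta$ so small that $\delta^{-1/a}>\max\{\theta_0^{-1}\max W,\ \kappa+\max W\}$. If $\theta\ge\theta_0$, the first term of $\Phi_\delta$ already exceeds $\max W$. If $\theta<\theta_0$, then
\[
\Phi_\delta\ge W(x_2,t)+\kappa-W(x_\theta,t)>0 .
\]
The case $x_2\in\partial D$ is symmetric.

\noindent{\bf Step 3.} Suppose that $\Phi_\delta$ has a first zero, at a time $t\in(0,T]$. By Step 2, it occurs with $x_1,x_2\in D$ and $0<\theta<1$. Abbreviate $v_i=V_\delta(x_i,t)$ and $w=W(x_\theta,t)$. At this minimum,
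\[
\theta v_1+(1-\theta)v_2=w,\qquad\nabla V_\delta(x_1)=\nabla V_\delta(x_2)=\nabla W(x_\theta).
\]
Displace $x_i$ by $sv_ie_j$, where $e_j$ is a coordinate vector. Then $x_\theta$ is displaced by $swe_j$. Taking two derivatives in $s$ and summing over $j$,
\[
\theta v_1^2\Delta V_\delta(x_1)+(1-\theta)v_2^2\Delta V_\delta(x_2)\ge w^2\Delta W(x_\theta).
\]
We now subtract \eqref{e:W} from the conv combination of \eqref{e:V} at $x_1$ and $x_2$. The gradient terms cancel, leaving
\[
(a+2)\partial_t\Phi_\delta\ge\lambda\big(\theta v_1^3+(1-\theta)v_2^3-w^3\big)+(a+2)\eta w>0 .
\]
This contradicts $\partial_t\Phi_\delta\le0$, and the claim follows.

Let $\delta\to0$, then $\eta\to0$, and then $\epsilon\to0$. We find that $m(\cdot,t)^{-1/a}$ is convex on $\overline D$. Its extension by $+\infty$ is convex on $\Omega$.
\end{proof}

\subsection{Energy Estimate}

\begin{proof}[Proof of Proposition \ref{p:linear}]
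The function $w_\delta=m_\delta-\delta g$ vanishes on $\partial D$, and
\begin{equation}\label{e:wdelta}
\partial_t(m_\delta^p)=-\calL w_\delta .
\end{equation}
Multiplying by $w_\delta$ and integrating,
\[
\frac{d}{dt}\int_D\Big(\frac{p}{p+1}m_\delta^{p+1}-\delta g\,m_\delta^p\Big)=-Q(w_\delta).
\]
For each $t$, $w_\delta(t)\to m(t)$ in $L^{p+1}$. Let $y(t)=\norm{m(t)}$. Lower semicontinuity of $Q$ and Fatou's lemma give
\[
\int_s^tQ(m(r))\,dr\le\frac{p}{p+1}\big(y(s)^{p+1}-y(t)^{p+1}\big),\qquad0\le s<t .
\]
Thus $y$ is nonincreasing, and $Q(m(t))\le-py^py'$ for almost every $t$. Dividing by $y$ where it is positive, we get $J(m(t))\le-(y^p)'$ almost everywhere. Therefore
\begin{equation}\label{e:Jint}
\int_0^\infty J(m(t))\,dt\le\norm{m_0}^p .
\end{equation}
Since $J(m(t))\ge Sy(t)$, the function $y$ is integrable and tends to zero.

Integrating \eqref{e:wdelta} in time,
\[
\calL_D^{-1}\big(m_\delta(0)^p-m_\delta(T)^p\big)=\int_0^Tw_\delta(t)\,dt .
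\]
Letting $\delta\to0$ and then $T\to\infty$, we obtain
\[
\calL_D^{-1}(m_0^p)=\int_0^\infty m(t)\,dt .
\]
By Lemma \ref{l:concave}, $N_Q(m(t))\le J(m(t))$. The result now follows from \eqref{e:jensen} and \eqref{e:Jint}.
\end{proof}

\section{The Nonlinear Step}\label{s:nonlinear}

\subsection{Products of Power Concave Functions}

A product of power concave functions can have several peaks. It is, however, an average of $p$-th powers of power concave functions. Let $\theta=(\theta_1,\dots,\theta_p)$ be a random point of the simplex $\{\theta_k>0,\ \sum_k\theta_k=1\}$, with density proportional to $\prod_k\theta_k^{a-1}$.

\begin{lemma}\label{l:feynman}
Let $m_1,\dots,m_p\ge0$ be numbers, let $V_k=m_k^{-1/a}$, and let $M=\big(\sum_k\theta_kV_k\big)^{-a}$. Then
\begin{align}
\E\,M^p&=m_1\cdots m_p,\label{e:Mp}\\
\E\,M^{p+1}&=m_1\cdots m_p\ \E\Big(\sum_k\theta_km_k^{1/a}\Big)^a.\label{e:Mp1}
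\end{align}
\end{lemma}

\begin{proof}
If some $m_k$ is zero, all terms vanish. Otherwise, let $\Psi\ge0$ be homogeneous of degree zero on $(0,\infty)^p$, and consider
\[
\Gamma(a)^{-p}\int_{(0,\infty)^p}\Psi(s)\,e^{-\sum_ks_kV_k}\prod_ks_k^{a-1}\,ds .
\]
Writing $s=r\theta$ and integrating in $r$, this equals $\E\big[\Psi(\theta)M^p\big]$. If we first substitute $s_k\to s_k/V_k$, we find that it also equals
\[
m_1\cdots m_p\ \E\,\Psi(\theta_1/V_1,\dots,\theta_p/V_p).
\]
The choice $\Psi=1$ gives \eqref{e:Mp}. The choice $\Psi(s)=\big(\sum_ks_k/\sum_ks_kV_k\big)^a$ gives \eqref{e:Mp1}.
\end{proof}

\begin{proposition}\label{p:power}
Let $m=m(\omega,x)$ be a jointly measurable random element of $\calC$, with $\norm{m}=A$ almost surely. Let $u=\E\,m$. Then
\begin{equation}\label{e:power}
N_Q\big(\calL^{-1}(u^p)\big)\le\norm{u}^{p-1}A .
\end{equation}
If $m$ is almost surely positive in $\Omega$, the inequality is strict unless $m=u$ almost surely.
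\end{proposition}

\begin{proof}
{\bf Step 1.} Let $m_1,\dots,m_p$ be copies of $m$, independent of each other and of $\theta$. Define $M(x)$ from $m_1(x),\dots,m_p(x)$ as in Lemma \ref{l:feynman}. Then $M^{-1/a}$ is a convex combination of convex functions, and $M\le\max_km_k$. Hence $M\in\calC$. By \eqref{e:Mp} and independence,
\[
\E\,M^p=u^p .
\]
Proposition \ref{p:linear} and \eqref{e:jensen} then give
\begin{equation}\label{e:first}
N_Q\big(\calL^{-1}(u^p)\big)\le\E\norm{M}^p\le\Big(\int_\Omega\E\,M^{p+1}\Big)^{p/(p+1)}.
\end{equation}

\noindent{\bf Step 2.} Since $pa>1$, the inequality between power means gives
\begin{equation}\label{e:means}
\Big(\sum_k\theta_km_k^{1/a}\Big)^a\le\Big(\sum_k\theta_km_k^p\Big)^{1/p},
\end{equation}
with equality only if $m_1=\dots=m_p$ at the point in question. Write $\Pi=m_1\cdots m_p$. Using \eqref{e:Mp1}, \eqref{e:means}, H\"older's inequality and independence, we have, for almost every $x$,
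\begin{align*}
\E\,M^{p+1}&\le\E\Big[\Pi\Big(\sum_k\theta_km_k^p\Big)^{1/p}\Big]
\le(\E\,\Pi)^{1-1/p}\Big(\E\Big[\Pi\sum_k\theta_km_k^p\Big]\Big)^{1/p}\\
&=u^{p-1}\big(u^{p-1}\,\E\,m^{p+1}\big)^{1/p}
=\big(u^{p+1}\big)^{1-1/p}\big(\E\,m^{p+1}\big)^{1/p}.
\end{align*}
H\"older's inequality in $x$ now gives
\[
\int_\Omega\E\,M^{p+1}\le\big(\norm{u}^{p-1}A\big)^{(p+1)/p}.
\]
With \eqref{e:first}, this is \eqref{e:power}.

\noindent{\bf Step 3.} Suppose that $m>0$ and that equality holds in \eqref{e:power}. Then $\Pi>0$, and all the integrals above are finite. So \eqref{e:means} is an equality for almost every $x$, almost surely. The independent copies $m_1$ and $m_2$ therefore coincide almost surely, which means that $m=u$.
\end{proof}

\subsection{Proofs of the Main Results}

\begin{proof}[Proof of Theorem \ref{t:step}]
Let $u=\sum_im_i$ be a finite sum of nonzero elements of $\calC$, and let $A=\sum_i\norm{m_i}$. Apply Proposition \ref{p:power} to the random function that equals $Am_i/\norm{m_i}$ with probability $\norm{m_i}/A$. This gives $N_Q(\calL^{-1}(u^p))\le\norm{u}^{p-1}A$.

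The map $u\mapsto\calL^{-1}(u^p)$ is continuous on $L^{p+1}$, and $N_Q$ is lower semicontinuous. Passing to the limit along sums that realize \eqref{e:N},
\begin{equation}\label{e:strong}
N_Q\big(\calL^{-1}(u^p)\big)\le\norm{u}^{p-1}N(u)\quad\text{whenever }N(u)<\infty .
\end{equation}
The first claim follows from \eqref{e:NQN}. The second follows from the first, since $u_{n+1}$ is a positive multiple of $\calL^{-1}(u_n^p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\phi$ be a ground state. By Proposition \ref{p:finite}, $N(\phi)<\infty$. Since $\phi=\calL^{-1}(\phi^p)$, \eqref{e:strong} and \eqref{e:gsnorm} give
\begin{equation}\label{e:reverse}
N_Q(\phi)\le S\,N(\phi)<\infty .
\end{equation}

\noindent{\bf Step 1.} We construct an optimal decomposition of $\phi$. Choose finite sums $\sum_im_i^j\to\phi$ in $L^{p+1}$, with $m_i^j\in\calC\setminus\{0\}$ and $\sum_iJ(m_i^j)\to N_Q(\phi)$. On the unit sphere of $L^{p+1}$, define the measures
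\[
\nu_j=\sum_i\Vert m_i^j\Vert\ \delta_{m_i^j/\Vert m_i^j\Vert}.
\]
Then $\int m\,d\nu_j\to\phi$ and $\int Q\,d\nu_j=\sum_iJ(m_i^j)$.

On the sphere, $Q\ge S$, and $Q$ has compact sublevel sets. The $\nu_j$ are therefore bounded and tight. By Prokhorov's theorem, a subsequence converges weakly to a measure $\nu$, of mass $A$ say. It is concentrated on the closure of $\calC$, and
\[
\phi=\int m\,d\nu,\qquad\int Q\,d\nu\le N_Q(\phi).
\]

\noindent{\bf Step 2.} By lower semicontinuity, $N(m)\le1$ for $\nu$-almost every $m$. Hence $N(\phi)\le A$, by \eqref{e:jensen}. With \eqref{e:reverse},
\[
SA\le\int Q\,d\nu\le N_Q(\phi)\le S\,N(\phi)\le SA .
\]
It follows that $N_Q(\phi)=SA$, and that $Q(m)=S$ for $\nu$-almost every $m$. Such an $m$ is a nonnegative minimizer for $S$, so it is a multiple of a ground state. In particular, it is positive and continuous in $\Omega$. By Lemma \ref{l:cone}, it belongs to $\calC$.

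\noindent{\bf Step 3.} Let $m$ have law $\nu/A$, and apply Proposition \ref{p:power} to $Am$, whose mean is $\phi$. Joint measurability holds because $m(x)$ is the limit of the averages of $m$ over small balls. If $Am$ were not almost surely equal to $\phi$, we would get
\[
N_Q(\phi)=N_Q\big(\calL^{-1}(\phi^p)\big)<\norm{\phi}^{p-1}A=SA,
\]
contradicting Step 2. Hence $\phi=Am$ for some $m\in\calC$, and $\phi$ is power concave.

\noindent{\bf Step 4.} By Lemma \ref{l:reg}, the convex function $V=\phi^{-(p-1)/2}$ is real analytic and tends to $+\infty$ at $\partial\Omega$. If it were affine on a segment, it would be affine on the whole chord of $\Omega$ through that segment. This is impossible, so $V$ is strictly convex. It therefore has strictly convex sublevel sets and exactly one critical point.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:cone}]
Ground states exist, by compactness of the Sobolev embedding. They have least energy among all nontrivial solutions, and they lie in $\calC$ by Theorem \ref{t:main}. The three statements follow.
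\end{proof}

\section{Examples}\label{s:examples}

\subsection{The Cubic Case}

For $p=3$ we have $a=1$, and $\calC$ consists of the functions whose reciprocal is convex. The variable $\theta$ is uniform on a triangle, and Lemma \ref{l:feynman} reads
\[
\E\,M^3=m_1m_2m_3,\qquad\E\,M^4=m_1m_2m_3\,\frac{m_1+m_2+m_3}{3}.
\]
Averaging over independent copies gives $\E\,M^4=u^2\,\E\,m^2$. Proposition \ref{p:power} then comes down to the moment inequality $(\E\,m^2)^3\le(\E\,m)^2\,\E\,m^4$. Using one copy of $m$, in place of three, would only give $A^3$ on the right of \eqref{e:power}, which is not enough.

\subsection{The Iteration Leaves the Cone}

Sums of power concave functions cannot be avoided. Let $d=3$, and let $\Sigma\subset\Omega$ be a closed segment. Let $m_\epsilon\in\calC$ be a multiple of the indicator function of its $\epsilon$-neighborhood, normalized so that $m_\epsilon^p$ tends to arclength on $\Sigma$.

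Away from $\Sigma$, $\calL^{-1}(m_\epsilon^p)$ converges to a function $w$. On a perpendicular ray from the midpoint of $\Sigma$, $w\sim\frac1{2\pi}\log(1/r)$ as $r\to0$. If $\calL^{-1}(m_\epsilon^p)$ belonged to $\calC$ for all small $\epsilon$, then $w^{-1/a}$ would be convex in $r$. As it tends to zero at $r=0$, it would be $O(r)$. This is false.

\section{Discussion}\label{s:disc}

We have shown that ground states of \eqref{e:bound} on convex domains are power concave for all subcritical integer exponents. Minimality entered only through \eqref{e:gsnorm}. For any other positive solution, $\norm{\phi}^{p-1}>S$, and Theorem \ref{t:step} gives no information. Our argument therefore does not cover local minimizers of higher energy, if there are any.

The integrality of $p$ was needed in order to write $u^p$ as the mean of a product of $p$ independent copies. Proposition \ref{p:linear} does not use it. An extension of \eqref{e:power} to real $p$, with its equality case, would be the main step towards Theorem \ref{t:main} for non-integer exponents.

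The questions of \cite{OSSS} remain open in the following form. By Corollary \ref{c:cone}, uniqueness of the ground state would follow from uniqueness among power concave solutions. Likewise, their spectral assumption would hold at the ground state if power concave solutions were nondegenerate. To conclude that Petviashvili's method selects the ground state from generic data, one would also need to exclude other linearly stable solutions.

\end{document}
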